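\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}

\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\End}{\mathrm{End}}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Finite Smooth Spectral Covers]{Finite Smooth Spectral Covers for Vector Bundles in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
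Let $E$ be a vector bundle on a smooth projective variety of dimension $n$. We prove that $E^{\oplus m}$ is the direct image of a line bundle under a finite covering by a smooth irreducible variety, for an explicit integer $m$ depending only on $n$. This is a finite version of a theorem of Hirschowitz and Narasimhan, whose morphism is only known to be finite outside codimension three. On threefolds we determine the multiplicities that work for all bundles: they are the integers $m\geq 3$. We obtain similar results for symmetric powers. We also show that every bundle on a threefold becomes such a direct image after adding copies of one line bundle.
\end{abstract}

\maketitle

\section{Introduction}

One of the oldest ways to study a vector bundle is to write it as the direct image of a line bundle on a covering. Schwarzenberger \cite{Sc61} showed that every bundle of rank two on a smooth projective surface comes in this way from a smooth double cover. On curves, the same idea appears in the work of Hitchin \cite{Hi87} and of Beauville, Narasimhan and Ramanan \cite{BNR89}. There the covering is the spectral curve of a twisted endomorphism, and the line bundle is formed by its eigenlines.

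Varieties of arbitrary dimension were treated by Hirschowitz and Narasimhan \cite{HN94}. For a vector bundle $E$ on a smooth projective variety $X$ of positive dimension, they construct a smooth irreducible projective variety $Y$, a surjective separable morphism $f:Y\to X$ and a line bundle $L$ with $f_*L\cong E$, such that $f$ is finite outside a subset of codimension at least three in $X$. In particular, $f$ is finite over curves and surfaces. The number three has a simple explanation: it is the codimension of the matrices with a two-dimensional eigenspace. At such a matrix the spectral cover is singular, and resolving it by the choice of an eigenline creates a fibre of positive dimension.

This leaves the problem of what can be achieved with finite morphisms in dimension at least three. The statement has to be modified. Indeed, by Lazarsfeld's Barth-type theorem \cite{La80}, coverings of $\P^n$ of small degree carry very few line bundles. We show that it suffices to take a bounded number of copies of $E$. \\

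We work over an algebraically closed field $k$ of any characteristic, and varieties are irreducible. By \emph{spectral data} for a vector bundle $E$ on $X$ we mean a smooth projective variety $Y$, a finite surjective separable morphism $f:Y\to X$ and a line bundle $L$ on $Y$, such that $f_*L\cong E$.

\begin{theo}[Thm.~\ref{theo:multiples}]\label{theo:intro1}
Let $X$ be a smooth projective variety of dimension $n\geq 3$ and let
\[ m_n=\binom{2n-3}{n-2}. \]
If $E$ is a vector bundle of rank at least $n-1$ on $X$, then $E^{\oplus m_n}$ admits spectral data. For $E$ of arbitrary rank, $E^{\oplus (n-1)m_n}$ admits spectral data.
\end{theo}

The multiplicity is independent of $X$, of $E$ and of the rank of $E$. It cannot be independent of the dimension: over $\C$, a multiplicity that works for all bundles in dimension $n\geq3$ is at least $n$ (Corollary \ref{coro:bounds}).

Symmetric powers can be used instead of direct sums.

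\begin{theo}[Thm.~\ref{theo:sym}]\label{theo:intro2}
Let $X$ be a smooth projective variety of dimension $n\geq 2$. Let $E$ be a vector bundle on $X$ of rank $2$ or of rank at least $n$. Then $\Sym^aE$ admits spectral data for all $a\geq n-1$.
\end{theo}

For $n=2$ and $a=1$ this is the result of \cite{Sc61,HN94}. In rank two, the bound on $a$ is optimal over $\C$ for every $n$. On threefolds, the first case not covered by \cite{HN94}, both bounds are optimal.

\begin{theo}[Thm.~\ref{theo:threefold}, Prop.~\ref{prop:stable}]\label{theo:intro3}
Let $m,a\geq1$.
\begin{itemize}
\item[i)] $E^{\oplus m}$ admits spectral data for every vector bundle $E$ on every smooth projective threefold if and only if $m\geq3$.
\item[ii)] $\Sym^aE$ admits spectral data for every vector bundle $E$ on every smooth projective threefold if and only if $a\geq2$.
\item[iii)] For every vector bundle $E$ of rank $r\geq2$ on a smooth projective threefold there is a line bundle $A$, such that $E\oplus A^{\oplus 2r}$ admits spectral data.
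\end{itemize}
\end{theo}

The obstructions we use are elementary or follow directly from \cite{La80}; the existence statements are the contribution of this paper. All these obstructions concern bundles of rank less than $n$. We do not decide whether every bundle of rank at least $n\geq3$ admits spectral data itself, and we do not determine the least multiplicity for $n\geq4$. \\

Our coverings are complete intersections in the product of $\P(E)$ with auxiliary projective spaces. Smooth complete intersections that are finite over the base can be obtained from equations of large degree, as in the work of Kresch and Vistoli \cite{KV04}. But the Koszul complex of such equations contributes many unwanted terms to the direct image. We choose the degrees so that all higher Koszul terms are acyclic along the fibres. This vanishing device is due to Eisenbud and Schreyer \cite{ES09}, who used it to construct pure resolutions and supernatural bundles. It was developed further by Berkesch Zamaere, Erman, Kummini and Sam \cite{BEKS13}.

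In the resulting systems the equations are linear along $\P(E)$, so that finiteness is no longer automatic. The main step is a lower bound for the codimension of the multilinear systems with infinitely many solutions. To make the multiplicity independent of the rank, we let only $2n-3$ of the equations involve the last auxiliary factor. \\

\noindent\textbf{Structure}\quad Section \ref{sec:prel} fixes the notation. In Section \ref{sec:ci}, we reduce the existence of spectral data to a vanishing condition and a codimension estimate. The estimates are established in Section \ref{sec:codim}. Theorems \ref{theo:intro1} and \ref{theo:intro2} are proven in Section \ref{sec:main}, and the last section is devoted to threefolds (Section \ref{sec:three}).


\section{Preliminaries}\label{sec:prel}

Throughout, $X$ is a smooth projective variety of dimension $n\geq1$ and $E$ is a vector bundle of rank $r\geq1$ on $X$. We denote by $\pi:\P(E)\to X$ the bundle of one-dimensional quotients, so that $\pi_*\O(a)=\Sym^aE$ for $a\geq0$.

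Let $l\geq0$ and $n_1,\dots,n_l\geq1$, and put $n_0=r-1$. We consider
\[ p:Q=\P(E)\times\P^{n_1}\times\dots\times\P^{n_l}\longrightarrow X. \]
Its fibre $Q_0=\P^{n_0}\times\dots\times\P^{n_l}$ has dimension $N=n_0+\dots+n_l$. Every $\lambda=(\lambda_0,\dots,\lambda_l)\in\Z^{l+1}$ defines a line bundle $\O(\lambda)$ on $Q$ and on $Q_0$.

\begin{defi}
The multidegree $\lambda$ is called \emph{acyclic} if $-n_i\leq\lambda_i\leq-1$ for some $i$.
\end{defi}

The next lemma follows from \cite[Exercise III.8.4]{Ha77} and the K\"unneth formula.

\begin{lemm}\label{lemm:coh}
\begin{itemize}
\item[i)] If $\lambda$ is acyclic, then $R^ip_*\O(\lambda)=0$ for all $i$.
\item[ii)] If all $\lambda_i\geq0$, then $R^ip_*\O(\lambda)=0$ for $i>0$ and
\[ p_*\O(\lambda)=\Sym^{\lambda_0}E\otimes\bigotimes_{i=1}^lH^0(\P^{n_i},\O(\lambda_i)). \]
\item[iii)] $R^{r-1}\pi_*\O(-r)=(\det E)^{-1}$, and the other direct images of $\O(-r)$ vanish.
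\end{itemize}
\end{lemm}

We use Bertini's theorem in the following form, which holds in every characteristic \cite[II.8.18 and III.7.9]{Ha77}. A general member of a very ample linear system on a smooth projective variety is smooth. It is irreducible if the variety has dimension at least two.

A subset of a vector space is said to have codimension at least $c$ if its closure has codimension at least $c$ or is empty. Recall that for $b\leq r$ the $b\times r$ matrices of rank $b-e$ have codimension $e(r-b+e)$.


\section{Complete Intersections in Multi-Projective Bundles}\label{sec:ci}

We cut $Q$ by $N$ equations, which is as many as the dimension of its fibres.

\begin{defi}
A sequence $\delta=(\delta_1,\dots,\delta_N)$ of multidegrees is called \emph{admissible} if one of the following holds.
\begin{itemize}
\item[i)] All entries of all $\delta_j$ are positive. In this case we put $b=0$.
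\item[ii)] We have $l\geq1$, and there is $1\leq b\leq N-n_l$, such that the last entries of $\delta_1,\dots,\delta_b$ are zero and all remaining entries are positive.
\end{itemize}
\end{defi}

For such $\delta$ let
\[ V_\delta=\bigoplus_{j=1}^NH^0(Q_0,\O(\delta_j)), \]
and let $B_\delta\subset V_\delta$ be the set of systems whose zero set in $Q_0$ is infinite. It is closed, because the fibre dimension of a proper morphism is upper semi-continuous. It is invariant under scaling and under the action of $\mathrm{GL}_r$ on the first factor.

\begin{prop}\label{prop:cover}
Let $\delta$ be admissible and assume $\codim B_\delta>n$. Let $M$ be a sufficiently high power of an ample line bundle on $X$. Then the zero scheme $Y\subset Q$ of a general section of $\bigoplus_j\O(\delta_j)\otimes p^*M$ is a smooth variety of dimension $n$, and $f=p|_Y$ is finite, surjective and separable.
\end{prop}

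\begin{proof}
Let $\mathcal V=\bigoplus_jp_*\O(\delta_j)\otimes M$. This is a vector bundle with fibre $V_\delta$, and the space of sections under consideration is $\Gamma=H^0(X,\mathcal V)$. If $b>0$, write $Q=Q'\times\P^{n_l}$. We choose $M$ such that $\mathcal V$ is globally generated and $\O(\delta_j)\otimes M$ is very ample on $Q'$ for $j\leq b$ and on $Q$ for $j>b$. We show that each required property holds on a dense open subset of $\Gamma$.

\emph{Smoothness and irreducibility.} If $b>0$, we cut $Q'$ successively by general sections $s_1,\dots,s_b$ and take the product of the result with $\P^{n_l}$. Then we cut successively by general sections $s_{b+1},\dots,s_N$. Each of the varieties being cut has dimension at least $n+1\geq2$. By Bertini's theorem, we obtain $s\in\Gamma$ whose zero scheme is smooth and irreducible of dimension $n$. The sections transverse to the zero section form an open subset of $\Gamma$, which is therefore non-empty. Over it the zero schemes form a smooth proper family. One member is connected, hence all are.

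\emph{Finiteness.} By its invariance, $B_\delta$ defines a closed subset $\mathcal B$ of the total space of $\mathcal V$ of the same codimension. The evaluation $X\times\Gamma\to\mathcal V$ is a surjection of vector bundles. So the preimage of $\mathcal B$ has dimension
\[ n+\dim\Gamma-\codim B_\delta<\dim\Gamma. \]
Thus a general section avoids $\mathcal B$. Then $f$ is proper with finite fibres, hence finite. It is surjective because $\dim Y=n$.

\emph{Separability.} Fix $x\in X$. The restriction $\Gamma\to\mathcal V_x\cong V_\delta$ is surjective. Applying Bertini's theorem to $Q_0$ in the same order as above shows that a general element of $V_\delta$ has a finite reduced zero scheme. Hence $f$ is unramified along the non-empty fibre $f^{-1}(x)$, and so it is separable.
\end{proof}

For $S\subset\{1,\dots,N\}$ we write $\delta_S=\sum_{j\in S}\delta_j$. Since $Y$ has codimension $N$ in the smooth variety $Q$, the sheaf $\O_Y(\lambda)$ has the Koszul resolution
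\begin{gather}
0\to K_N\to\dots\to K_1\to K_0\to\O_Y(\lambda)\to0,\label{equ:koszul}\\
K_i=\bigoplus_{\#S=i}\O(\lambda-\delta_S)\otimes p^*M^{-i}.\notag
\end{gather}

\begin{prop}\label{prop:criterion}
Let $\delta$ be admissible and let $\lambda$ have non-negative entries. Assume that
\begin{itemize}
\item[i)] $\codim B_\delta>n$, and
\item[ii)] $\lambda-\delta_S$ is acyclic for all $S\neq\varnothing$.
\end{itemize}
Then $p_*\O(\lambda)$ admits spectral data.
\end{prop}

\begin{proof}
Let $Y$ be as in Proposition \ref{prop:cover} and let $L=\O_Y(\lambda)$. By Lemma \ref{lemm:coh} and the projection formula, all direct images of $K_1,\dots,K_N$ vanish. Splitting \eqref{equ:koszul} into short exact sequences, we see that the same holds for the kernel of $K_0\to L$. Hence $p_*\O(\lambda)\to f_*L$ is an isomorphism.
\end{proof}

\begin{exam}
Let $r\geq2$, $Q=\P(E)\times\P^1$, $\delta_j=(1,1)$ and $\lambda=(1,0)$. Condition ii) holds and $p_*\O(\lambda)=E$. An element of $V_\delta$ is a pencil of $r\times r$ matrices, and its zero set consists of the pairs of an eigenline and an eigenvalue. This is the classical spectral construction. Here $B_\delta$ contains the pencils with a member of corank two, which have codimension three. So condition i) fails for $n\geq3$.
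\end{exam}


\section{Multilinear Systems with Infinitely Many Solutions}\label{sec:codim}

\subsection{Two factors}

For $i=1,2$, let $\Sigma_i$ be a closed subvariety of dimension $e_i$ in a projective space $P_i$. Let $c\geq e_1+e_2$ and $d_1,\dots,d_c\geq1$. We put
\[ \varepsilon=c-e_1-e_2,\qquad V=\bigoplus_{j=1}^cH^0(P_1\times P_2,\O(1,d_j)). \]

Let $C\subset\Sigma_1\times\Sigma_2$ be an irreducible reduced curve. Restrict the forms of bidegree $(1,0)$, $(0,1)$ and $(1,1)$ to $C$, and denote the dimensions of the three resulting spaces by $h_1$, $h_2$ and $h$. We call $(h_1,h_2,h)$ the \emph{type} of $C$. Thus $h_i-1$ is the dimension of the linear span of the projection of $C$ to $P_i$, and $h-1$ is that of the span of $C$ in the Segre embedding. Only finitely many types occur.

We have
\begin{equation}\label{equ:hopf}
h\geq h_1+h_2-1.
\end{equation}
Indeed, at a smooth point of $C$ the non-zero elements of the first two spaces have $h_1$ and $h_2$ different vanishing orders. Among the sums of these orders there are at least $h_1+h_2-1$ different numbers.

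We write $x_+=\max(x,0)$.

\begin{lemm}\label{lemm:type}
The elements of $V$ that vanish on some curve of type $(h_1,h_2,h)$ have codimension at least
\[ (\varepsilon+1)h+\sum_{i=1}^2(h-h_i)(e_i+1-h_i)_+. \]
\end{lemm}

\begin{proof}
Let $T\subset(\Sigma_1\times\Sigma_2)^h$ be the locally closed set of tuples $(z_1,\dots,z_h)$ with the following two properties.
\begin{itemize}
\item[a)] The points $z_1,\dots,z_h$ are linearly independent in the Segre embedding.
\item[b)] For $i=1,2$, the projections of $z_1,\dots,z_{h_i}$ to $P_i$ are linearly independent, and their span contains the projections of the other points.
\end{itemize}
Once the first $h_i$ projections to $P_i$ are chosen, each of the others varies in a set of dimension at most $\min(e_i,h_i-1)$. Hence
\[ \dim T\leq\sum_{i=1}^2\bigl(he_i-(h-h_i)(e_i+1-h_i)_+\bigr). \]

By a), the points of a tuple in $T$ impose independent conditions on the forms of bidegree $(1,1)$. Multiplying by a power of a linear form on $P_2$ that vanishes at none of them, we obtain the same for bidegree $(1,d_j)$. Therefore
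\[ I=\{(z,s)\in T\times V\mid s(z_1)=\dots=s(z_h)=0\} \]
has dimension $\dim T+\dim V-ch$.

Suppose that $s$ vanishes on a curve $C$ of the given type. A general point of $C^h$ lies in $T$, so the fibre of $I\to V$ over $s$ has dimension at least $h$. The points of $V$ with such a fibre form a constructible set of dimension at most $\dim I-h$. Its codimension is at least $(c+1)h-\dim T$, which gives the claim.
\end{proof}

\begin{coro}\label{coro:two}
Consider the elements of $V$ that vanish on an irreducible curve $C\subset\Sigma_1\times\Sigma_2$.
\begin{itemize}
\item[i)] If $C=C_1\times\{z\}$, they have codimension at least $e_2+2+2\varepsilon$. If in addition $C_1$ is not a line, they have codimension at least $2e_2+3+3\varepsilon$.
\item[ii)] If $C=\{z\}\times C_2$, they have codimension at least $e_1+2+2\varepsilon$.
\item[iii)] If both projections of $C$ are non-constant, they have codimension at least $e_1+e_2+1+3\varepsilon$.
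\end{itemize}
In particular, the elements of $V$ with infinitely many zeros on $\Sigma_1\times\Sigma_2$ have codimension at least
\[ \min(e_1,e_2)+2+2\varepsilon. \]
\end{coro}

\begin{proof}
In i) we have $h_2=1$ and $h=h_1\geq2$, with $h\geq3$ if $C_1$ is not a line. The bound of Lemma \ref{lemm:type} becomes $(\varepsilon+1)h+(h-1)e_2$. Case ii) is symmetric.

In iii) we have $h_1,h_2\geq2$. By \eqref{equ:hopf}, it follows that $h\geq3$ and $h>h_1,h_2$. So the bound is at least
\[ \varepsilon h+h+(e_1+1-h_1)+(e_2+1-h_2)\geq3\varepsilon+e_1+e_2+1. \]
This case only occurs if $e_1,e_2\geq1$, which yields the last statement.
\end{proof}

\subsection{Three factors}

We turn to the system behind Theorem \ref{theo:intro1}. Let $n\geq3$ and $r\geq n-1$, and let
\[ Q_0=\P^{r-1}\times\P^1\times\P^{n-2},\qquad b=r-n+1,\qquad c=2n-3. \]
Then $N=r+n-2=b+c$. For $d_1,\dots,d_c\geq1$, consider the admissible sequence
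\begin{equation}\label{equ:delta}
\delta=\bigl(\underbrace{(1,1,0),\dots,(1,1,0)}_{b},\,(1,1,d_1),\dots,(1,1,d_c)\bigr).
\end{equation}

\begin{prop}\label{prop:three}
For $\delta$ as in \eqref{equ:delta}, we have $\codim B_\delta\geq n+1$.
\end{prop}

\begin{proof}
Write $s\in V_\delta$ as $(\alpha,\beta)$, where $\alpha$ consists of the first $b$ equations. We regard $\alpha$ as a pencil $(\alpha_t)_{t\in\P^1}$ of $b\times r$ matrices. Let $\Lambda_t\subset\P^{r-1}$ be the linear subspace defined by $\alpha_t$. If $\alpha_t$ has rank $b-e$, then $\dim\Lambda_t=n-2+e$. We first estimate three closed subsets of $V_\delta$ and then the rest of $B_\delta$.

\emph{Step 1.} Let $B_1$ be the set of $s$ that have infinitely many zeros over some point $t\in\P^1$. Fix $t$. Restriction to $t$ maps $V_\delta$ linearly onto the space of pairs $(\alpha_t,\beta_t)$, where $\alpha_t$ is a $b\times r$ matrix and $\beta_t$ is a tuple of forms of bidegrees $(1,d_j)$ on $\P^{r-1}\times\P^{n-2}$. We claim that the pairs with infinitely many zeros have codimension at least $n+2$.

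The matrices of rank $b-e$ have codimension $e(n-1+e)$. For $e\geq2$ this is at least $2n+2$. For $e\leq1$, we fix $\alpha_t$ and apply Corollary \ref{coro:two} to $\Lambda_t\times\P^{n-2}$. Here
\[ \varepsilon=(2n-3)-(n-2+e)-(n-2)=1-e. \]
So the tuples $\beta_t$ with infinitely many zeros on $\Lambda_t\times\P^{n-2}$ have codimension at least $n+2-2e$. The total codimension is at least $n+2$ for $e=0$, and at least $2n$ for $e=1$. This proves the claim. Letting $t$ vary, we get $\codim B_1\geq n+1$.

\emph{Step 2.} Let $B_2$ be the set of $s$ for which both $\alpha_0$ and $\alpha_\infty$ have rank less than $b$. These two matrices are independent coordinates on $V_\delta$, so $B_2$ has codimension at least $2n$. For $b=0$ it is empty.

\emph{Step 3.} Let $B_3$ be the set of $s$ that vanish on a line $\{y\}\times\P^1\times\{z\}$. Such a line imposes two conditions on each of the $N$ equations, and these lines form a family of dimension $N-1$. Since $r\geq2$, we obtain
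\[ \codim B_3\geq N+1=r+n-1\geq n+1. \]

\emph{Step 4.} It remains to estimate the locally closed set
\[ B'=B_\delta\setminus(B_1\cup B_2\cup B_3). \]
It suffices to show that for each fixed $\alpha$, the tuples $\beta$ with $(\alpha,\beta)\in B'$ have codimension at least $n+1$. By the definition of $B_2$, we may assume that $\alpha_t$ has rank $b$ for $t$ in a non-empty open subset $U\subset\P^1$. Let $\Sigma_1\subset\P^{r-1}\times\P^1$ be the closure of $\bigcup_{t\in U}\Lambda_t\times\{t\}$. It is a variety of dimension $n-1$, which we regard as a subvariety of $P_1=\P^{2r-1}$ by the Segre embedding. Let $\Sigma_2=P_2=\P^{n-2}$. The forms of multidegree $(1,1,d_j)$ on $Q_0$ are the same as the forms of bidegree $(1,d_j)$ on $P_1\times P_2$. So we are in the situation of Corollary \ref{coro:two} with $\varepsilon=0$.

Let $(\alpha,\beta)\in B'$ and let $C$ be an irreducible curve in its zero set. As $(\alpha,\beta)\notin B_1$, the curve $C$ dominates $\P^1$. Hence $C\subset\Sigma_1\times\Sigma_2$, and its projection to $\Sigma_1$ is non-constant. There are two possibilities.

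If the projection to $\Sigma_2$ is non-constant too, Corollary \ref{coro:two} iii) gives codimension at least $2n-2$.

Otherwise $C=C_1\times\{z\}$. A line in the Segre variety $\P^{r-1}\times\P^1$ that dominates $\P^1$ is of the form $\{y\}\times\P^1$. As $(\alpha,\beta)\notin B_3$, the curve $C_1$ is not a line. So Corollary \ref{coro:two} i) gives codimension at least $2n-1$.

Both numbers are at least $n+1$, because $n\geq3$.
\end{proof}


\section{Spectral Data in Arbitrary Dimension}\label{sec:main}

\subsection{Direct sums}

\begin{theo}\label{theo:multiples}
Let $n\geq3$ and $m_n=\binom{2n-3}{n-2}$. If $r\geq n-1$, then $E^{\oplus m_n}$ admits spectral data. For arbitrary $r$, the bundle $E^{\oplus(n-1)m_n}$ admits spectral data.
\end{theo}

\begin{proof}
The second statement follows by applying the first to $E^{\oplus(n-1)}$. So let $r\geq n-1$. We take
\[ Q=\P(E)\times\P^1\times\P^{n-2},\qquad\lambda=(1,0,n-1), \]
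and $\delta$ as in \eqref{equ:delta} with all $d_j=1$. By Lemma \ref{lemm:coh},
\[ p_*\O(\lambda)=E\otimes H^0(\P^{n-2},\O(n-1))\cong E^{\oplus m_n}. \]
Condition i) of Proposition \ref{prop:criterion} is Proposition \ref{prop:three}.

To check condition ii), let $S$ have $i\geq1$ elements, of which $j$ belong to the last $2n-3$ equations. Then
\[ \lambda-\delta_S=(1-i,\,-i,\,n-1-j). \]
If $i=1$, the second entry is $-1$. If $2\leq i\leq r$, the first entry lies between $-(r-1)$ and $-1$. If $i\geq r+1$, the complement of $S$ has at most $N-r-1=n-3$ elements. Then $n\leq j\leq2n-3$, and the third entry lies between $-(n-2)$ and $-1$. In all three cases $\lambda-\delta_S$ is acyclic.
\end{proof}

Combining the theorem with the projection formula, we see that line bundles on smooth finite coverings reproduce the cohomology of all vector bundles, up to a fixed factor.

\begin{coro}
Let $n\geq3$. For every vector bundle $E$ on $X$ there are a smooth variety $Y$, a finite surjective morphism $f:Y\to X$ and a line bundle $L$ on $Y$, such that
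\[ h^i(Y,L\otimes f^*G)=(n-1)m_n\cdot h^i(X,E\otimes G) \]
for all $i$ and all vector bundles $G$ on $X$.
\end{coro}

\subsection{Symmetric powers}

\begin{theo}\label{theo:sym}
Let $n\geq2$ and $a\geq n-1$. If $r=2$ or $r\geq n$, then $\Sym^aE$ admits spectral data.
\end{theo}

\begin{proof}
We apply Proposition \ref{prop:criterion} in both cases.

Let $r=2$. Take $Q=\P(E)$, a single equation of degree $a+1$, and $\lambda=a$. Then $B_\delta=\{0\}$ has codimension $a+2>n$, and $\lambda-\delta_1=-1$ is acyclic.

Let $r\geq n$. Take $Q=\P(E)\times\P^a$ and $\lambda=(a,0)$, and let all $N=r-1+a$ equations have bidegree $(1,1)$. Corollary \ref{coro:two} with $\varepsilon=0$ gives
\[ \codim B_\delta\geq\min(r-1,a)+2>n. \]
If $S$ has $i$ elements, then $\lambda-\delta_S=(a-i,-i)$. For $1\leq i\leq a$, the second entry lies between $-a$ and $-1$. For $a<i\leq N$, the first entry lies between $-(r-1)$ and $-1$. So $\lambda-\delta_S$ is acyclic for all $S\neq\varnothing$.

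In both cases $p_*\O(\lambda)=\Sym^aE$.
\end{proof}

\subsection{Lower bounds}

In this subsection $k=\C$. We need the following result.

\begin{theo}[Lazarsfeld \cite{La80}]\label{theo:laz}
Let $Y$ be a smooth complex projective variety of dimension $n$ and let $f:Y\to\P^n$ be finite of degree $d$. Then $f^*:H^i(\P^n,\C)\to H^i(Y,\C)$ is an isomorphism for $i\leq n+1-d$.
\end{theo}

\begin{lemm}\label{lemm:trivial}
For $2\leq d\leq n-1$, the trivial bundle of rank $d$ on $\P^n$ does not admit spectral data.
\end{lemm}

\begin{proof}
Suppose that $f_*L\cong\O^{\oplus d}$. Then $f$ has degree $d$, and $b_2(Y)=1$ by Theorem \ref{theo:laz}. As $f$ is finite, $f^*f_*L\to L$ is surjective. So $L$ is generated by $d\leq n-1$ sections, and $c_1(L)^n=0$. Since $b_2(Y)=1$, the bundle $L$ is numerically trivial. Being globally generated, it is trivial. This contradicts $h^0(L)=d\geq2$.
\end{proof}

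\begin{coro}\label{coro:bounds}
Let $n\geq3$.
\begin{itemize}
\item[i)] Let $m(n)$ be the least positive integer $m$, such that $E^{\oplus m}$ admits spectral data for every vector bundle $E$ on every smooth complex projective variety of dimension $n$. Then
\[ n\leq m(n)\leq(n-1)\binom{2n-3}{n-2}. \]
\item[ii)] Let $a\geq1$. The bundle $\Sym^aE$ admits spectral data for every $E$ of rank two on every such variety if and only if $a\geq n-1$.
\end{itemize}
\end{coro}

\begin{proof}
The positive statements are Theorems \ref{theo:multiples} and \ref{theo:sym}. For the negative ones we apply Lemma \ref{lemm:trivial} on $\P^n$. The bundle $\O^{\oplus2}$ excludes $m=1$, and the bundle $\O$ excludes $2\leq m\leq n-1$. Finally, $\Sym^a(\O^{\oplus2})$ is trivial of rank $a+1$, which excludes $1\leq a\leq n-2$.
\end{proof}


\section{Spectral Data on Threefolds}\label{sec:three}

We return to arbitrary characteristic. The following elementary obstruction replaces Lemma \ref{lemm:trivial}. We identify Chern classes on $\P^3$ with integers.

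\begin{lemm}\label{lemm:rank2}
Let $E$ be a vector bundle of rank two on $\P^3$ with $\Delta=4c_2(E)-c_1(E)^2\geq0$. Suppose that $E\cong f_*L$ for a finite morphism of schemes $f:Y\to\P^3$ and a line bundle $L$ on $Y$. Then $h^0(\O_Y)=2$ and $h^0(\End E)\geq2$. In particular, $E$ does not admit spectral data.
\end{lemm}

\begin{proof}
Let $\mathcal A=f_*\O_Y$. Locally on $\P^3$, the sheaf $E$ is a free $\mathcal A$-module of rank one. Hence $\mathcal A$ is a vector bundle of rank two, and the maps $\O\to\mathcal A\to\End E$ are injective on all fibres. So $\mathcal A/\O\cong\O(-\mu)$ is a line subbundle of $\mathcal G=\End E/\O$.

The bundle $\mathcal G$ has rank three and Chern classes $0,\Delta,0$. Since $\mathcal G(\mu)$ has a nowhere vanishing section,
\[ 0=c_3(\mathcal G(\mu))=\mu(\mu^2+\Delta). \]
As $\Delta\geq0$, this forces $\mu=0$. From $H^1(\P^3,\O)=0$ we get $h^0(\mathcal A)=2$, and the claims follow.
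\end{proof}

\begin{rema}
The failure of multiplicity one is not caused by our convention that $Y$ is irreducible. The null-correlation bundle on $\P^3$ is simple and has $\Delta=4$. By the lemma, it is not the direct image of a line bundle under any finite morphism of schemes.
\end{rema}

\begin{theo}\label{theo:threefold}
Let $m,a\geq1$.
\begin{itemize}
\item[i)] $E^{\oplus m}$ admits spectral data for every vector bundle $E$ on every smooth projective threefold if and only if $m\geq3$.
\item[ii)] $\Sym^aE$ admits spectral data for every vector bundle $E$ on every smooth projective threefold if and only if $a\geq2$.
\end{itemize}
\end{theo}

\begin{proof}
By Lemma \ref{lemm:rank2}, the bundle $\O^{\oplus2}$ on $\P^3$ does not admit spectral data. Taking $E=\O^{\oplus2}$ excludes $m=1$ and $a=1$, and taking $E=\O$ excludes $m=2$.

Let $a\geq2$. If $r=1$, the identity of $X$ gives spectral data for $\Sym^aE$. All other ranks are covered by Theorem \ref{theo:sym}. This proves ii).

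Let $m\geq3$ and $r=1$. Take $Q=\P(E)\times\P^1=X\times\P^1$, a single equation of bidegree $(1,m)$, and $\lambda=(1,m-1)$. Then $B_\delta=\{0\}$ has codimension $m+1>3$, and $\lambda-\delta_1=(0,-1)$ is acyclic. By Proposition \ref{prop:criterion}, $p_*\O(\lambda)=E^{\oplus m}$ admits spectral data.

Finally, let $m\geq3$ and $r\geq2$. Take
\[ Q=\P(E)\times\P^1\times\P^1,\qquad\lambda=(1,0,m-1), \]
and $\delta$ as in \eqref{equ:delta} with $(d_1,d_2,d_3)=(1,1,m-2)$. Here $N=r+1$, and $\codim B_\delta\geq4$ by Proposition \ref{prop:three}. If $S$ has $i$ elements with $1\leq i\leq r$, then $\lambda-\delta_S$ begins with $(1-i,-i)$. So it is acyclic, as in the proof of Theorem \ref{theo:multiples}. If $S$ contains all $r+1$ indices, the last entry of $\lambda-\delta_S$ is $-1$. By Proposition \ref{prop:criterion}, $p_*\O(\lambda)=E^{\oplus m}$ admits spectral data.
\end{proof}

A different line bundle on the covering for $m=3$ gives a single copy of $E$, together with line bundles.

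\begin{prop}\label{prop:stable}
Let $n=3$ and $r\geq2$. There is a line bundle $A$ on $X$, such that $E\oplus A^{\oplus2r}$ admits spectral data.
\end{prop}

\begin{proof}
Let $Q=\P(E)\times\P^1\times\P^1$ and let $\delta$ be as in \eqref{equ:delta} with $d_1=d_2=d_3=1$. Let $f:Y\to X$ be the covering given by Propositions \ref{prop:three} and \ref{prop:cover}. By Serre vanishing, we may choose $M$ such that
\[ H^1(X,E\otimes\det E\otimes M^{r+1})=0. \]
Put $A=(\det E)^{-1}\otimes M^{-r-1}$ and $L=\O_Y(1,0,0)$.

In the resolution \eqref{equ:koszul} of $L$, all direct images of $K_1,\dots,K_r$ vanish as before. The last term is
\[ K_{r+1}=\O(-r,-r-1,-3)\otimes p^*M^{-r-1}. \]
By Lemma \ref{lemm:coh} iii) and the K\"unneth formula, its only non-zero direct image is
\[ R^{r+1}p_*K_{r+1}=A\otimes H^1(\P^1,\O(-r-1))\otimes H^1(\P^1,\O(-3))\cong A^{\oplus2r}. \]
Let $\mathcal I$ be the kernel of $K_0\to L$. Then $R^ip_*\mathcal I\cong R^{i+r}p_*K_{r+1}$ for all $i\geq0$. Since $p_*K_0=E$ and $R^1p_*K_0=0$, we obtain an exact sequence
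\[ 0\to E\to f_*L\to A^{\oplus2r}\to0. \]
It splits, because $\mathrm{Ext}^1(A,E)=0$ by the choice of $M$.
\end{proof}

\begin{rema}
The multiplicity $m=2$ is excluded in Theorem \ref{theo:threefold} by a bundle of rank one. We do not know whether $E^{\oplus2}$ admits spectral data for every $E$ of rank at least two on a threefold.
\end{rema}


\end{document}
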